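# Blow-ups of projective spaces that are projective bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all connected submanifolds of complex projective space whose blow-up is the projectivization of a vector bundle. They form ten classes. In particular, we prove Peskine's conjecture on congruences of lines of order one with smooth fundamental scheme. Hartshorne's conjecture on complete intersections is not assumed.

## Introduction

By a *projective bundle* we mean the projectivization of a vector bundle of rank at least two over a complex projective manifold. Our subject is the class of

$$
\begin{array}{l}\text{connected submanifolds } Z\subset\mathbb P^N\text{, of codimension } c\ge2\text{, such that the}\\ \text{blow-up } X \text{ of } \mathbb P^N \text{ along } Z \text{ is a projective bundle } \pi:X\to Y.\end{array}\tag{0.1}
$$

The fibres of $\pi$ then become linear subspaces of $\mathbb P^N$, of some dimension $s$. A general fibre meets $Z$ in a hypersurface of some degree $k$, the *secant index*, and $N=k(c-1)+s$ (Lemma 3.1).

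The main result, Theorem 10.1, states that the following table, explained in Section 2, lists all $Z$ with (0.1).

| | $Z$ | $N$ | $k$ | $s$ | $Y$ |
|---|---|---|---|---|---|
| (i) | linear subspace | $\ge2$ | 1 | $N-c+1$ | $\mathbb P^{c-1}$ |
| (ii) | $\mathbb P^1\times\mathbb P^r$, $r\ge2$ | $2r+1$ | 2 | 3 | $G(2,r+1)$ |
| (iii) | twisted cubic, cubic scroll | 3, 4 | 2 | $N-2$ | $\mathbb P^2$ |
| (iv) | $G(2,5)$ and its linear sections | 6, 7, 8, 9 | 2 | $N-4$ | $\mathbb P^4$ |
| (v) | spinor tenfold | 15 | 2 | 7 | quadric $Q^8$ |
| (vi) | projected Severi variety | 4, 7, 13, 25 | 3 | 1 | variety of trisecants |
| (vii) | Bordiga scroll | 5 | 3 | 2 | $\mathbb P^3$ |
| (viii) | Palatini scroll | 5 | 4 | 1 | linear section of $G(2,6)$ |
| (ix) | scroll over a K3 surface | 5 | 4 | 1 | Pfaffian cubic fourfold |
| (x) | Peskine sixfold | 9 | 4 | 1 | linear section of $G(2,10)$ |

Corollary 10.2 applies this to irreducible Cohen–Macaulay congruences of lines of order one with smooth fundamental scheme. Peskine [19, Conjecture 4.11] conjectured that the only ones of secant index $k\ge4$ are (viii) and (x). We prove this, along with his conjecture that all such congruences are linearly normal.

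Two comparisons between the blow-up and the bundle structure do most of the work. The first one, Lemma 4.1, expresses the Chern character of $Y$ through the normal bundle of $Z$. When $c$ is small compared to $N$, its components of degrees two, three and four form an overdetermined system. The second one, Lemma 5.1, evaluates the Hilbert polynomial of $X$ at a non-integral point.

Several parts of the problem have been treated before. Peskine [19] classified his congruences for $k\le3$. He observed that Hartshorne's conjecture would reduce the remaining possibilities to $(k,N)=(4,5),(4,9),(5,6)$. Examples of (0.1) in which $Y$ is a projective space were given by Ray [20] and by Galkin and Nagaraj [9], and Sarkar [21] classified that case assuming Hartshorne's conjecture. Li [15] dealt with curves $Z$. Muñoz, Occhetta and Solá Conde [18] classified rank-two Fano bundles over bases with $b_2=b_4=1$, which includes the situation of Lemma 5.4 below.

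Combining intersection numbers with the Barth–Larsen theorem is a standard method in the study of special Cremona transformations [3, 5]. The sequence (6.2) and the argument of Lemma 5.2 are due to Peskine.

## 1. Preliminaries

Manifolds are complex, projective and connected. We write $\mathbb P(\mathcal F)$ for the scheme of rank-one quotients of $\mathcal F$, and $T,\Omega$ for the tangent and cotangent bundles of $\mathbb P^N$. A sheaf is *acyclic* if all its cohomology groups vanish, including $H^0$. Singular cohomology has rational coefficients unless stated otherwise, and a class in $H^{2j}$ is said to have degree $j$.

Let $Z\subset\mathbb P^N$ be a submanifold of dimension $n$, codimension $c\ge2$ and degree $d$, with ideal sheaf $I$ and normal bundle $\mathcal N$. We denote by $\sigma:X\to\mathbb P^N$ its blow-up, by $E$ the exceptional divisor, and by $H$ the hyperplane class. For $z\in Z$ we set $\Pi_z=\sigma^{-1}(z)\cong\mathbb P^{c-1}$.

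**Remark 1.1.** One has $X=\mathbb P(I)$ and $-K_X=(N+1)H-(c-1)E$. Also, $R\sigma_*\mathcal O(-E)=I$, and $R\sigma_*\mathcal O(jE)=\mathcal O$ for $0\le j<c$. The blow-up formula reads

$$H^*(X)=H^*(\mathbb P^N)\oplus\bigoplus_{i=1}^{c-1}E^iH^*(Z).\tag{1.1}$$

**Remark 1.2.** We call $Z$ *$j$-numerical* if $H^{2i}(Z)$ is spanned by $H^i$ for every $i\le j$. By the Barth–Larsen theorem [1, 14], the restriction $H^i(\mathbb P^N,\mathbb Z)\to H^i(Z,\mathbb Z)$ is bijective for $i\le n-c$. Thus, $Z$ is $j$-numerical if $2j\le n-c$.

**Remark 1.3.** Let $M$ be an $l$-dimensional Fano manifold with $\operatorname{Pic}M=\mathbb ZL$, where $L$ is ample, and let $-K_M=\iota L$.

- (a) One has $\iota\le l+1$. If $\iota=l+1$, then $M=\mathbb P^l$, and if $\iota=l$, then $M$ is a quadric [12].
- (b) If $\iota=l-1$, then $\chi(L)=h^0(L)=L^l+l-1$. For $L^l=3$ the manifold is a cubic hypersurface, and for $L^l=5$ it is a transverse linear section of $G(2,5)$. For $l\ge7$ it is a weighted complete intersection [7].
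- (c) If $\iota=l-2$ and $h^0(L)=l+6$, then $M$ is a transverse linear section of the spinor tenfold. If $\iota=l-2$ and $l\ge11$, it is a weighted complete intersection [16, 17].

Below the middle dimension, a smooth weighted complete intersection has the Betti numbers of a projective space.

**Remark 1.4.** We need two results on nondegenerate submanifolds $Z\subset\mathbb P^N$.

- (a) If $N=3n/2+1$ and $H^1(I(1))\ne0$, then $Z$ is an isomorphic projection of one of the four Severi varieties (Zak [22]).
- (b) Let $Z$ be linearly normal, with two general points lying on an irreducible conic in $Z$. By Ionescu and Russo [11], either $Z$ is Fano with $\operatorname{Pic}Z=\mathbb ZH$, or it is one of the following: the second Veronese embedding of $\mathbb P^n$; the image of $\mathbb P^n$ under the quadrics through a linear subspace of codimension at least two; a Segre variety $\mathbb P^a\times\mathbb P^b$; a hyperplane section of $\mathbb P^a\times\mathbb P^b$ with $a,b\ge2$.

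Comparing dimensions, one sees that the only exceptions in (b) with $c\ge2$ and $N\le2n$ are $\mathbb P^1\times\mathbb P^{n-1}$, $\mathbb P^2\times\mathbb P^2$, and the rational normal scroll $S(1,\dots,1,2)\subset\mathbb P^{2n}$.

**Remark 1.5.** The following facts about vector bundles will be used.

- (a) A coherent sheaf $\mathcal F$ on $\mathbb P^N$ with $H^i(\mathcal F(-i))=0$ for all $i>0$ is globally generated (Castelnuovo–Mumford). A globally generated vector bundle with $c_1=0$ is trivial.
- (b) A globally generated bundle of rank $N$ on $\mathbb P^N$ with $c_1=1$ has splitting type $(1,0,\dots,0)$ on every line. Hence it is $\mathcal O(1)\oplus\mathcal O^{N-1}$ or $T(-1)$, by [6].
- (c) Let $\mathcal E$ be a rank-two bundle on a smooth cubic fourfold, such that $\det\mathcal E=\mathcal O(2)$ and $\mathcal E(-j)$ is acyclic for $1\le j\le4$. Then $\mathcal E$ is the cokernel of a skew-symmetric map $\mathcal O(-1)^6\to\mathcal O^6$ on $\mathbb P^5$ (Beauville [2]).

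## 2. Examples

**(i)** A linear subspace satisfies (0.1), with $\pi$ the projection from it.

**(ii)** The Segre variety $\mathbb P^1\times\mathbb P^r$ consists of the $2\times(r+1)$ matrices of rank one. Its blow-up is the variety of pairs formed by a matrix and a plane containing its rows. This is a $\mathbb P^3$-bundle over $G(2,r+1)$.

**(iii)** The twisted cubic and the cubic scroll in $\mathbb P^4$ are transverse linear sections of $\mathbb P^1\times\mathbb P^2$. See [20].

**(iv)** Here $Z$ is $G(2,5)\subset\mathbb P^9$, or a transverse linear section of it of dimension at least three. For $G(2,5)$ itself, $\pi$ sends a skew-symmetric $5\times5$ matrix to its kernel [9].

In (iii) and (iv) the bundle structure passes to the linear sections for the following reason. A hyperplane containing a fibre is tangent to $\mathbb P^1\times\mathbb P^2$ along a line, or to $G(2,5)$ along a plane. It therefore contains no transverse linear subspace of codimension at most two or, respectively, three. Such a subspace thus meets all fibres properly.

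**(v)** Let $S^+$ and $S^-=(S^+)^*$ be the half-spin representations of $\operatorname{Spin}(10)$. The blow-up of $\mathbb P^{15}$ along the spinor tenfold is a $\mathbb P^7$-bundle over $Q^8$, the map being given by the quadrics through the tenfold [13]. The fibre over an isotropic vector $v$ corresponds to the kernel of Clifford multiplication by $v$ in $S^+$. Its annihilator is the analogous kernel in $S^-$, and the latter kernels cover $S^-$. Consequently,

$$\text{every hyperplane of }\mathbb P^{15}\text{ contains a fibre.}\tag{2.1}$$

**(vi)** The blow-up along an isomorphically projected Severi variety is the universal family of its trisecant lines [10, 19].

The last four classes consist of the submanifolds $Z$ having one of the following resolutions, on $\mathbb P^5$ in (vii)–(ix) and on $\mathbb P^9$ in (x). In each class, general data yield a smooth $Z$; cf. [4, 19, 21].

**(vii)** $0\to\mathcal O(-1)^3\to\mathcal O^4\to I(3)\to0$. We require that, for the matrix $M(x)$ of the first map and every $y\in\mathbb C^4\smallsetminus\{0\}$, the three linear forms $y^{\mathsf T}M(x)$ be independent. They cut out $\mathbb P(I)$ in $\mathbb P^5\times\mathbb P^3$ as a $\mathbb P^2$-bundle over $\mathbb P^3$.

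**(viii)** $0\to\mathcal O^4\to\Omega(2)\to I(4)\to0$.

**(ix)** $0\to T(-2)\to W^*\otimes\mathcal O\to I(4)\to0$. Here $W\subset H^0(\Omega(2))$ is a six-dimensional space of skew-symmetric forms on $\mathbb C^6$, none of rank two, and the first map is dual to evaluation. Then $\mathbb P(I)=\{(x,w):w(x,\cdot)=0\}$ is a $\mathbb P^1$-bundle over the cubic of degenerate forms in $W$.

**(x)** $0\to\mathcal O(-3)\to T(-1)\to\Omega(2)\to I(4)\to0$, the middle map being given by an alternating three-form on $\mathbb C^{10}$.

In (viii) and (x), the kernel of $\Omega(2)\to I(4)$ is generated by global sections. Hence $\mathbb P(I)$ is the preimage, in the point-line incidence variety $\mathbb P(\Omega(2))$, of a linear section of the Grassmannian of lines. It is therefore a $\mathbb P^1$-bundle.

## 3. Numerical invariants

From now on $Z$ satisfies (0.1), $s$ is the fibre dimension of $\pi$, and $m=N-s=\dim Y$. We identify classes on $Y$ with their pullbacks. Since $\operatorname{Pic}X=\mathbb ZH\oplus\mathbb ZE$, the group $\operatorname{Pic}Y$ has an ample generator $A$. Twists of sheaves on $Y$ refer to $A$.

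**Lemma 3.1.** *Under these assumptions:*

- *(a) $X=\mathbb P(\mathcal E)$, with tautological class $H$, for the globally generated bundle $\mathcal E=\pi_*\mathcal O(H)$. In particular, $\sigma$ embeds the fibres of $\pi$ as linear subspaces.*
- *(b) $A=kH-E$ and $c_1(\mathcal E)=eA$ for some integers $k,e\ge1$.*
- *(c) A line not contained in $Z$ meets $Z$ in a scheme of length at most $k$. Equality holds exactly when its strict transform lies in a fibre of $\pi$.*
- *(d) One has*

$$m=k(c-1),\qquad -K_Y=(e+c-1)A,\qquad n-c=(k-2)(c-1)+s-2.\tag{3.1}$$

*Proof.* Write $H=\alpha\xi+\beta A$, where $\xi$ is a tautological class. Then $\alpha\ge0$ and, as $A^N=0$, the integer $\alpha$ divides $H^N=1$. This gives (a).

Both $H,A$ and $H,E$ are now bases of $\operatorname{Pic}X$, so that $A=kH\pm E$. The sign is negative, since $A$ is nef and $E$ restricts to $\mathcal O(-1)$ on $\Pi_z$. Nefness of $A$ also yields (c), and hence $k\ge1$. If $e$ were zero, $\mathcal E$ would be trivial and $H^N$ would vanish.

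Finally, (d) follows by comparing $-K_X=(N+1)H-(c-1)E$ with $-K_X=(s+1)H-K_Y-eA$. ∎

If $k=1$, then $Z$ contains all of its secant lines and is linear. *In Sections 3–9 we assume from here on that $k\ge2$.* Then $n\ge c-1$, and (1.1) shows that

$$\text{the monomials in }H,A\text{ of any degree }j<c\text{ are linearly independent.}\tag{3.2}$$

Pushing line bundles forward under $\sigma$, we get

$$H^i(X,pH+qA)=H^i(\mathbb P^N,\mathcal O(p+kq))\quad\text{if }1-c\le q\le0.\tag{3.3}$$

Similarly, $I(j)$ has the cohomology of $(j-k)H+A$. Pushing the latter forward under $\pi$ gives, for $r\ge0$,

$$
\begin{array}{ll}
\text{a)}&H^i(I(k))=H^i(Y,A),\\
\text{b)}&I(j)\text{ is acyclic if }k-s\le j\le k-1,\\
\text{c)}&H^i(I(k-s-1-r))=H^{i-s}\big(Y,(S^r\mathcal E^*)(1-e)\big).
\end{array}\tag{3.4}
$$

The numbers $a_i=A^iH^{N-i}$ are nonnegative. Computing them first on the blow-up and then on the bundle, one finds

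$$
\begin{array}{l}
a_i=k^i\ \text{ for }i<c,\qquad a_c=k^c-d,\\
a_{c+1}=k^{c+1}-(c+1)kd+Dd\quad\text{if }c_1(\mathcal N)=DH,\\
a_m=\int_YA^m,\qquad a_{m-1}=ea_m,\qquad a_i=0\ \text{ for }i>m.
\end{array}\tag{3.5}
$$

**Remark 3.2.** If $\mathcal V$ is a vector bundle on $\mathbb P^N$, any surjection $\sigma^*\mathcal V\to\mathcal O(A)$ induces a surjection $\mathcal V\to I(k)$. Indeed, the fibre of $I(k)$ at $z\in Z$ is $H^0(\Pi_z,\mathcal O(1))$, and a system of hyperplanes without base points is complete.

## 4. The Chern character identity

When $Z$ is $(j-1)$-numerical, we define rational numbers $\mu_0=c,\mu_1,\dots,\mu_{j-1}$ by
$$\operatorname{ch}_i(\mathcal N(-k))=\mu_iH^i/i!,$$
and set $\mu(H)=\sum\mu_iH^i/i!$. By Remark 1.2, $\mu_i$ is an integer if $2i\le n-c$.

**Lemma 4.1.** *Let $Z$ be $(j-1)$-numerical. In degrees at most $j$, the class $\operatorname{ch}(T_Y)$ equals*

$$(N+1)\exp H+\exp(kH-A)+\mu(H)\,[\exp A-\exp kH]-\operatorname{ch}(\mathcal E^*)\exp H-1.\tag{4.1}$$

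*In particular, $H^*(Y)$ contains the class*

$$\Phi_j=t_j\frac{H^j}{j!}+\sum_{0<i<j}\frac{H^i}{i!}\,\Theta_{i,j-i},\tag{4.2}$$

*where*

$$t_j=(c-1)(k-k^j)-\sum_{0<i<j}\binom ji k^{j-i}\mu_i,\qquad \Theta_{i,l}=\big(\mu_i+(-1)^lk^i\big)\frac{A^l}{l!}-\operatorname{ch}_l(\mathcal E^*).$$

*Proof.* The cokernel of $T_X\to\sigma^*T$ is the bundle $\sigma^*\mathcal N/\mathcal O_E(E)$ on $E$; see [8, Lemma 15.4]. By the Riemann–Roch theorem for the inclusion of $E$, its Chern character in degrees at most $j$ is
$$[\mu(H)\exp kH-\exp E]\,[1-\exp(-E)].$$
Subtracting this class and $\operatorname{ch}(T_{X/Y})=\operatorname{ch}(\mathcal E^*)\exp H-1$ from $\operatorname{ch}(T)=(N+1)\exp H-1$, we obtain (4.1). As $N-s=k(c-1)$, the degree $j$ part of (4.1) differs from $\Phi_j$ by a class in $H^*(Y)$. ∎

For later use, note that

$$t_2=k(c-1)(1-k)-2k\mu_1,\qquad \Theta_{1,1}=(\mu_1-k+e)A.\tag{4.3}$$

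## 5. Fibrations by lines

In this section and the next one, $s=1$.

**Lemma 5.1.** *If $e\ge2$, then $c=2$ and $k$ is even.*

*Proof.* Consider the polynomials $\chi(p,q)=\chi(X,pH+qA)$ and $B(x)=\binom{x+N}{N}$. Since $\mathcal E$ has rank two, $R^1\pi_*\mathcal O(-(p+2)H)=(S^p\mathcal E)(-(p+1)e)$ for $p\ge0$. This and (3.3) give the polynomial identities
$$\chi(-2-p,\,q+(p+1)e)=-\chi(p,q),\qquad \chi(p,0)=B(p),\qquad\chi(p,-1)=B(p-k).$$
Put $u=1/e\in(0,1)$ and evaluate the first identity at $(p,q)=(-1-u,0)$. The result is $B(u-1-k)=-B(-1-u)$. Cancelling the nonzero factor $u(1-u)\cdots(k-u)/N!$, we get
$$(-1)^k\prod_{i=1}^{N-1-k}(i+u)=\prod_{i=1}^{N-1-k}(i+k-u).$$
Since $k-u>u$, both products must be empty and $k$ must be even. Finally, $N-1-k=k(c-2)$. ∎

**Lemma 5.2.** *If $k=2$, then $Z$ is a twisted cubic. If $k=3$, it is a projected Severi variety.*

*Proof.* By (3.4.b), $Z$ is nondegenerate. If $e=1$, then (3.4.c) gives $H^1(I(k-2))=\mathbb C$.

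For $k=2$, connectedness of $Z$ therefore forces $e\ge2$. Then $c=2$ by Lemma 5.1, and $Y=\mathbb P^2$ by (3.1) and Remark 1.3(a). Thus $1=a_2=4-d$, so that $d=3$.

For $k=3$, Lemma 5.1 gives $e=1$, while $N=3n/2+1$ by (3.1). Hence Remark 1.4(a) applies. ∎

**Lemma 5.3.** *If $k\ge4$ and $c\ge3$, then $(k,c)=(4,3)$ and $K_Z=-3H$.*

*Proof.* Here $e=1$, and so $x=H$ and $y=A-H$ are the Chern roots of $\mathcal E$. A homogeneous polynomial in $x,y$ of degree at most $c$ whose class lies in $H^*(Y)$ must be symmetric. To see this, write it as $P_0+xP_1$ with $P_0,P_1$ symmetric. The class of $P_1$ vanishes, and so $P_1=0$ by (3.2).

Set $\kappa=k-1$ and $q(x)=\mu(x)\exp x=\sum q_ix^i/i!$. Up to a constant, (4.1) becomes
$$(N+1)\exp x+\exp(\kappa x-y)+q(x)\,[\exp y-\exp\kappa x]-\exp(x-y).$$
Let $g_{il}$ be the coefficient of $x^iy^l/(i!\,l!)$ in this expression. As $N-c=\kappa(c-1)$, we have

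$$
\begin{array}{l}
g_{il}=q_i+(-1)^l(\kappa^i-1)\quad\text{for }l\ge1,\\[3pt]
g_{j0}-g_{0j}=(c-1)(\kappa-\kappa^j)-\displaystyle\sum_{0<i<j}\binom ji\kappa^{j-i}q_i.
\end{array}
$$

By the first paragraph, $g_{il}=g_{li}$ whenever $i+l\le c$ and $2(i+l-1)\le n-c$.

Since $n-c=(k-2)(c-1)-1\ge3$, the equality $g_{20}=g_{02}$ holds, and
$$q_1=-(c-1)(\kappa-1)/2.$$
If $(k,c)=(4,3)$, this gives $c_1(\mathcal N)=7H$. As $N=9$ and $\operatorname{Pic}Z=\mathbb ZH$, we get $K_Z=-3H$.

In all other cases $n-c\ge5$. The equalities $g_{30}=g_{03}$ and $g_{21}=g_{12}$ read
$$q_2=(c-1)(\kappa-1)(\kappa-2)/6,\qquad q_2-q_1=(\kappa-1)(\kappa+2).$$
Hence $(c-1)k=6(k+1)$. Thus $k$ divides $6$, so that $(k,c)=(6,8)$, $q_1=-14$ and $q_2=14$. Now $n-c=27$ and degree four is available as well. However, $g_{40}=g_{04}$ gives $q_3=28$, whereas $g_{31}=g_{13}$ gives $q_3=106$. ∎

**Lemma 5.4.** *If $c=2$, then $k\le4$.*

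*Proof.* Suppose that $k\ge5$. Then $n-c=k-3\ge2$, and $\delta=-\mu_1$ is an integer. By (4.3), the equality $\pi_*\Phi_2=0$ amounts to
$$2\delta=k-1+\frac{3k-1-2e}{ek-1}.$$
Remark 1.3(a) gives $e\le k$. If $e\ge2$, the fraction lies strictly between $0$ and $2$, and it equals $1$ only for $e(k+2)=3k$, that is, for $(e,k)=(2,4)$. Therefore $e=1$ and $\delta=(k+2)/2$. Being an integer, $\delta$ is at least $4$.

On the blow-up, $dH^2=E\,(c_1(\mathcal N)-E)$. Substituting $E=kH-A$, we get $A^2-\delta AH+\delta'H^2=0$ for some number $\delta'$. Applying $\pi_*$ shows that $\delta'=\delta$. Thus
$$a_{i+2}=\delta(a_{i+1}-a_i)\quad\text{for }0\le i\le N-2.$$
Starting from $a_0=1$ and $a_1=k$, induction gives $a_{i+1}\ge2a_i>0$ for all $i<N$. This contradicts $a_N=0$. ∎

## 6. Secant index four

For $s=1$ it remains to consider $k=4$, with $(c,N)=(2,5)$ or $(3,9)$. We write $\varphi(j)=\chi(I(j))$. When $N=5$, one has $\varphi(j)=\binom{j+5}5-\chi(\mathcal O_Z(j))$, and $\varphi(3)=0$ by (3.4.b). Taking third and fourth differences, we obtain

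$$
\begin{array}{ll}
\text{a)}&\varphi(4)+3\varphi(2)-\varphi(1)=15-d,\\
\text{b)}&-4\varphi(2)+6\varphi(1)-4\varphi(0)+\varphi(-1)=4.
\end{array}\tag{6.1}
$$

**Lemma 6.1.** *If $k=4$ and $e\ge2$, then $Z$ belongs to class (ix).*

*Proof.* By Lemma 5.1, $N=5$. Put $a=a_4$, so that $a_3=ea$. The class $H^5+(eA-H)^5$ is symmetric in the Chern roots of $\mathcal E$. It thus comes from the fourfold $Y$, and vanishes. Expanding it with the aid of (3.5), we get $4=2ea_2-e^3a$. Hence $e$ divides $4$, and $e\ne4$, since otherwise the right-hand side would be divisible by $8$. So $e=2$, $a_2=2a+1$ and $d=15-2a$.

Now $-K_Y=3A$. By (3.4) and Remark 1.3(b), $\varphi(4)=a+3$ and $\varphi(2)=0$. From (3.4.c) and Serre duality, $\varphi(1)=-\chi(\mathcal E^*(-1))=-\chi(\mathcal E^*)$. Therefore (6.1.a) gives $\chi(\mathcal E^*)=a-3$.

Let $S\subset Y$ be the zero locus of a general section of $\mathcal E$. The corresponding divisor in $|H|$ is the blow-up of $Y$ along $S$, and also the blow-up of $\mathbb P^4$ along a smooth connected surface. Comparing Picard numbers, we see that $S$ is nonempty and connected. As $K_S=-A|_S$, it is a del Pezzo surface, and its ideal sheaf $I_S$ is acyclic. The Koszul sequence
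$$0\to\mathcal O_Y(-2)\to\mathcal E^*\to I_S\to0$$
shows that $\mathcal E^*=\mathcal E(-2)$ is acyclic. Thus $a=3$, and $Y$ is a cubic fourfold.

By (3.3), $\mathcal E(-1)$ is acyclic, and by Serre duality so are $\mathcal E(-3)$ and $\mathcal E(-4)$. Remark 1.5(c) now identifies $X$ with $\{(x,w):w(x,\cdot)=0\}$ for a space $W$ as in (ix). The map $T(-2)\to W^*\otimes\mathcal O$ drops rank exactly along $Z$. By the Hilbert–Burch theorem, its cokernel is a twisted ideal sheaf, generated by the six quartics that define $\pi$. According to Remark 3.2, this sheaf is $I(4)$. ∎

Next let $k=4$ and $e=1$. Since $\sigma$ embeds the fibres, it induces a surjection $\sigma^*(\Omega(2))\to\Omega_{X/Y}(2H)=\mathcal O(A)$. Remark 3.2 yields an exact sequence

$$0\to\mathcal G\to\Omega(2)\to I(4)\to0.\tag{6.2}$$

The sheaf $I(3)$ is acyclic. So is $I(1)$, by (3.4.c) and (3.3), because $\mathcal E^*=\mathcal E(-1)$. The map $H^1(\Omega)\to H^1(I(2))=H^1(\Omega_{X/Y})=\mathbb C$ is bijective, as $H$ has degree one on the fibres. Hence, by (6.2) and Bott's formulae,

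$$H^1(\mathcal G(-1))=H^2(\mathcal G(-2))=0,\qquad H^{i-1}(I(4-i))\twoheadrightarrow H^i(\mathcal G(-i))\ \text{ for }i\ge3.\tag{6.3}$$

**Lemma 6.2.** *If $(k,c,e)=(4,2,1)$, then $Z$ belongs to class (viii).*

*Proof.* Here $\varphi(2)=-1$ and $\varphi(1)=0$, so that (6.1.b) reads $\varphi(-1)=4\varphi(0)$. By Kodaira vanishing, $\varphi(-1)=h^3(\mathcal O_Z(-1))\ge0$.

Formula (3.4.c) gives $h^i(\mathcal O_Z)=h^i(Y,S^2\mathcal E^*)$ for $i\ge1$. As $K_Y=-2A$, the bundle $S^2\mathcal E^*$ is its own Serre dual. Thus $h^3(\mathcal O_Z)=h^1(\mathcal O_Z)$, which is zero by Remark 1.2. It follows that $\varphi(0)=-h^2(\mathcal O_Z)\le0$.

Consequently, $H^3(I)=H^4(I(-1))=0$. By (6.3) and Remark 1.5(a), $\mathcal G$ is globally generated. It is locally free of rank four with $c_1=0$, and hence trivial. ∎

**Lemma 6.3.** *If $(k,c)=(4,3)$, then $Z$ belongs to class (x).*

*Proof.* We use a variant of Serre's construction. By Lemma 5.3, $Z\subset\mathbb P^9$ is a sixfold with $K_Z=-3H$. Kodaira vanishing gives $H^i(\mathcal O_Z(j))=0$ for $0<i<6$ and all $j$. By (6.3), $H^i(\mathcal G(-i))=0$ for $1\le i\le7$.

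All twists of $T$ have $H^1=H^2=0$. Therefore (6.2) and duality on $Z$ yield isomorphisms, compatible with multiplication by polynomials,
$$\operatorname{Ext}^1(\mathcal G,\mathcal O(j-3))\cong\operatorname{Ext}^3(\mathcal O_Z,\mathcal O(j-7))\cong H^0(\mathcal O_Z(j)).$$
Let $0\to\mathcal O(-3)\to\mathcal F\to\mathcal G\to0$ be the extension corresponding to $1\in H^0(\mathcal O_Z)$. Its connecting maps are the restrictions
$$\rho_j:H^0(\mathcal O(j))\to H^0(\mathcal O_Z(j)),$$
and $\operatorname{Ext}^1(\mathcal F,\mathcal O(j-3))=\operatorname{Coker}\rho_j$. This cokernel vanishes for large $j$, and so $\mathcal Ext^1(\mathcal F,\mathcal O)=0$. As $\mathcal F$ has local projective dimension at most one, it is locally free. Its rank is $9$, and $c_1(\mathcal F)=1$.

We claim that $H^i(\mathcal F(-i))=0$ for all $i>0$.

- For $i\le7$, this follows from the same property of $\mathcal G$.
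- The space $H^8(\mathcal F(-8))$ is dual to $\operatorname{Coker}\rho_1=H^1(I(1))=0$.
- The space $H^9(\mathcal F(-9))$ is dual to $\operatorname{Hom}(\mathcal F,\mathcal O(-1))$. Since $\rho_2$ is injective, the latter equals $\operatorname{Hom}(\mathcal G,\mathcal O(-1))$. It vanishes by (6.2), because $H^0(T(-3))=0$ and $\operatorname{Ext}^1(I,\mathcal O(-5))=\operatorname{Ext}^2(\mathcal O_Z,\mathcal O(-5))=0$.

Thus $\mathcal F$ is globally generated. Since $H^0(\mathcal F(-1))\subset H^0(\Omega(1))=0$, Remark 1.5(b) gives $\mathcal F=T(-1)$. Finally, the map $T(-1)\to\Omega(2)$ is a section of $(\Lambda^2\Omega)(3)\oplus(S^2\Omega)(3)$. By Bott's theorem, the second summand has no sections, and the sections of the first are the alternating three-forms. ∎

## 7. Consequences of the condition $s\ge2$

In Sections 7–9 we assume that $s\ge2$. The classes $1,H,\dots,H^s$ form a basis of $H^*(X)$ over $H^*(Y)$, and
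$$H^{s+1}=c_1(\mathcal E)H^s-c_2(\mathcal E)H^{s-1}+\cdots.$$
Lemma 4.1 says that the coefficients of $H,\dots,H^s$ in $\Phi_j$, relative to this basis, are zero.

**Lemma 7.1.** *If $Z$ is $1$-numerical, then $c\ge3$, $b_4(Y)=1$, and*

$$\mu_1=-\tfrac12(c-1)(k-1),\qquad e=k+\tfrac12(c-1)(k-1).\tag{7.1}$$

*Proof.* The bundle structure gives $b_4(X)=b_4(Y)+2\ge3$. By (1.1), $b_4(X)$ equals $2$ if $c=2$, and $3$ otherwise. This proves the first two claims. Lemma 4.1 gives $t_2=0$ and $\Theta_{1,1}=0$, so that (7.1) follows from (4.3). ∎

**Lemma 7.2.** *Let $Z$ be $2$-numerical, and set*
$$w=3\mu_2-\tfrac12(c-1)(k-1)(k-2),\qquad \Lambda=(c-1)(k+1)-6k.$$

- *(a) If $s\ge3$, then $w=\Lambda=0$ and $\operatorname{ch}_2(\mathcal E^*)=(\mu_1+k)A^2/2$.*
- *(b) If $s=2$, then $w=\Lambda/(kc+k+2)$.*

*Proof.* Substituting (7.1) into Lemma 4.1, we get
$$t_3=-kw,\qquad 3\Theta_{2,1}=\big[w+\tfrac12(k-1)\Lambda\big]A.$$
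If $s\ge3$, then $t_3$, $\Theta_{2,1}$ and $\Theta_{1,2}$ all vanish, which is (a). If $s=2$, the coefficient of $H^2$ in $6\Phi_3$ is $et_3A+3\Theta_{2,1}$. Its vanishing gives (b), since $2(ek-1)=(k-1)(kc+k+2)$. ∎

**Remark 7.3.** If $\Lambda=0$, then $k+1$ divides $6$, and so $(k,c)$ equals $(2,5)$ or $(5,6)$.

## 8. Secant index at least three

**Lemma 8.1.** *If $s\ge2$ and $k\ge3$, then $n-c\le3$.*

*Proof.* Suppose that $n-c\ge4$. Then Lemma 7.2 applies, and $w$ is an integer.

First let $s\ge3$. By Remark 7.3, $(k,c)=(5,6)$, so that $n-c\ge16$ and $t_4$ is an integer. We have $\mu_1=-10$, $\mu_2=10$, $e=15$ and $\operatorname{ch}_2(\mathcal E^*)=-5A^2/2$. Thus $c_2(\mathcal E)=115A^2$ and $\Theta_{2,2}=20A^2$. The coefficient of $H^2$ in $\Phi_4$ equals $10A^2$ if $s\ge4$, and $(10-115t_4/24)A^2$ if $s=3$. Neither can be zero.

Now let $s=2$. The fraction in Lemma 7.2(b) lies strictly between $-2$ and $2$. The value $w=-1$ would mean that $c(2k+1)=6k-1$, which has no solution with $c\ge2$. Hence either $w=0$ and $(k,c)=(5,6)$, or $w=1$ and $c=8k+3$. In both cases $c\ge6$ and $Z$ is $3$-numerical.

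By Lemma 7.1, $c_2(\mathcal E)=\gamma A^2$ for some $\gamma\in\mathbb Q$. Write $\Theta_{3,1}=\theta A$ and $\eta=c_3(\mathcal E)$. Then

$$
\begin{array}{l}
H^3=eAH^2-\gamma A^2H+\eta,\\
H^4=(e^2-\gamma)A^2H^2+(\eta-e\gamma A^3)H+eA\eta,\\
2\Theta_{2,2}=(\mu_2+k^2-e^2+2\gamma)A^2,\\
6\Theta_{1,3}=(e^3-e-3e\gamma)A^3+3\eta.
\end{array}
$$

By the first line and (3.2), the classes $\eta$ and $A^3$ are linearly independent. Vanishing of the coefficient of $H$ in $\Phi_4$ therefore gives $t_4=-12$ and $\gamma\theta=e^3-e$. Vanishing of the coefficient of $H^2$ then gives
$$2e\theta+12\gamma=9e^2-3(k^2+\mu_2).$$
Since $3\mu_2=(e-k)(k-2)+w$ and $e>k$, we have $0\le k^2+\mu_2\le2e^2$. The real numbers $2e\theta$ and $12\gamma$ thus have a sum between $0$ and $9e^2$, while their product is $24e^2(e^2-1)$. This requires $81e^4\ge96e^2(e^2-1)$, which fails since $e\ge3$. ∎

**Lemma 8.2.** *If $s\ge2$ and $k\ge3$, then $Z$ belongs to class (vii).*

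*Proof.* By Lemma 8.1 and (3.1), $(k-2)(c-1)+s\le5$. If $c=2$, Lemma 7.1 and Remark 1.2 also give $n-c\le1$. Hence $k=3$, and $(c,s)$ is one of $(4,2),(3,2),(3,3),(2,2)$. In the first three cases $Z$ is $1$-numerical.

*The case $c=4$.* By (7.1) and (3.1), $e=6$, $m=9$ and $-K_Y=9A$. So $Y$ is a quadric. All Chern classes of the rank-three bundle $\mathcal E$ are then integer multiples of powers of $A$. Hence $H^N$, which is the top Segre number of $\mathcal E$, is divisible by $A^9=2$. This is impossible.

*The case $c=3$.* Now $e=5$, $Y=\mathbb P^6$ and $c_1(\mathcal N)=7H$. Write $\pi_*H^{s+j}=u_jA^j$ and $c_j(\mathcal E)=\gamma_jA^j$, with integers $u_j,\gamma_j$. As $u_j=a_{6-j}$, formula (3.5) gives
$$(u_0,\dots,u_5)=(1,\ 5,\ 81-5d,\ 27-d,\ 9,\ 3).$$
The relations $\sum_i(-1)^i\gamma_iu_{j-i}=0$, for $j\ge1$, yield
$$\gamma_1=5,\qquad\gamma_2=5d-56,\qquad\gamma_3=49d-658,\qquad\gamma_5\equiv2d-1\pmod 5.$$
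Global generation gives $\gamma_3\ge0$ and $u_2\ge0$, so that $14\le d\le16$. On the other hand, $\mathcal E$ has rank at most four, so that $\gamma_5=0$ and $d\equiv3\pmod5$. This is a contradiction.

*The case $c=2$.* Here $Z$ is a threefold in $\mathbb P^5$, and $H^2(I)=H^1(\mathcal O_Z)=0$ by Remark 1.2. By (3.4.c), $e\ge2$. Hence $(Y,e)$ is $(\mathbb P^3,3)$ or $(Q^3,2)$, and the equality $9-d=ea_3$ gives $d=6$ or $d=5$, respectively.

By (3.4), $I(j)$ is acyclic for $j=0,1,2$, so that $\chi(\mathcal O_Z(j))$ takes the values $1,6,21$. The third difference of this polynomial is $d$, and therefore $\chi(\mathcal O_Z(-1))=6-d$. By Kodaira vanishing, this number equals $-h^3(\mathcal O_Z(-1))$. Thus $d=6$, $Y=\mathbb P^3$, and $I(-1)$ is acyclic too.

The four sections of $A$ give a surjection $\mathcal O^4\to I(3)$, which is bijective on global sections. Its kernel $\mathcal K$ is a rank-three bundle with $c_1=-3$. The vanishing just obtained shows that $H^i(\mathcal K(1-i))=0$ for all $i>0$. By Remark 1.5(a), $\mathcal K=\mathcal O(-1)^3$. The independence condition in (vii) holds because all fibres of $\pi$ are planes. ∎

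## 9. Secant index two

Now let $k=2$ and $s\ge2$, so that $n=c+s-2$ and $N=2n+2-s$.

**Lemma 9.1.** *Either $Z$ belongs to class (ii) or (iii), or it is a Fano manifold with $\operatorname{Pic}Z=\mathbb ZH$.*

*Proof.* By (3.4.b), $Z$ is nondegenerate and linearly normal. A general fibre of $\pi$ meets $E$ in a smooth quadric of dimension $s-1\ge1$. Two general points of this quadric lie on a smooth conic in it. They also determine the fibre, because the line joining them is not contained in $Z$. Such pairs form a family of dimension $m+2(s-1)=2n$, which is therefore dense in $Z\times Z$. Thus Remark 1.4(b) applies, with $N\le2n$.

The secant lines of $Z$ fill $\mathbb P^N$, which rules out $\mathbb P^2\times\mathbb P^2$. For $Z=S(1,\dots,1,2)$ one has $s=2$. If $n\ge3$, this scroll contains a quadric surface $S(1,1)$, whose span is a $\mathbb P^3$ not contained in $Z$. By Lemma 3.1(c), $\pi$ would contract that span, which is impossible. So $n=2$, and $Z$ is the cubic scroll. ∎

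We denote by $\mathbb T_z\subset\mathbb P^N$ the embedded tangent space of $Z$ at $z$.

**Lemma 9.2.** *A linear subspace $P\subset\mathbb T_z$ disjoint from $Z$ has dimension less than $s$.*

*Proof.* Identify $P$ with its preimage in $X$, and let $\mathcal E_P$ be the pullback of $\mathcal E$ to $P$. For $x\in P$, the line through $z$ and $x$ is tangent to $Z$. By Lemma 3.1(c), the fibre through $x$, viewed in $\mathbb P^N$, contains $z$. Evaluation at $z$ and at $x$ therefore defines a surjection
$$\mathcal E_P\to\mathcal O_P\oplus\mathcal O_P(1).$$
Its first component determines a morphism $\psi:P\to\Pi_z$ with $\pi\circ\psi=\pi|_P$. Since $A$ restricts to $\mathcal O(1)$ on $\Pi_z$ and to $\mathcal O(2)$ on $P$, we have $\psi^*\mathcal O(1)=\mathcal O(2)$. As $\mathcal E_P$ is a pullback under $\psi$, all its Chern classes of positive degree are even.

The kernel of the above surjection thus has total Chern class congruent to $1+H+H^2+\cdots$ modulo $2$. Its rank is $s-1$, and so $\dim P<s$. ∎

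**Lemma 9.3.** *If $Z$ is a Fano manifold with $\operatorname{Pic}Z=\mathbb ZH$, it belongs to class (iv) or (v).*

*Proof.* By Lemma 7.1, $c$ is odd and at least $3$. Formulae (7.1) and (3.1) give

$$-K_Z=\iota H\ \text{ with }\ \iota=n-\tfrac12(c-1),\qquad -K_Y=\tfrac12(3c+1)A.\tag{9.1}$$

By Lemma 3.1(c), every point of $Z\cap\mathbb T_z$ other than $z$ lies on a line in $Z$ through $z$. For general $z$, all such lines are free, and so $\dim(Z\cap\mathbb T_z)\le\iota-1$. A general linear subspace of $\mathbb T_z$ of dimension $n-\iota=(c-1)/2$ therefore misses $Z$. Lemma 9.2 now gives
$$c\le2s-1.$$

Suppose that $c\ge7$, so that $s\ge4$. We claim that $Z$ is $2$-numerical. For $s\ge6$ this follows from Remark 1.2, as $n-c=s-2$. For $s\le5$ we have $c=7$ or $c=9$. By (9.1), $Y$ then has dimension $12$ and index $11$, or dimension $16$ and index $14$. Remark 1.3 gives $b_4(Y)=b_6(Y)=1$, and hence $b_6(X)=4$. Since $b_6(X)=3+b_4(Z)$ by (1.1), the claim follows. But Lemma 7.2(a) and Remark 7.3 then give $c=5$, a contradiction.

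Thus $c=3$ or $c=5$. Since $h^0(\mathcal O_Z(1))=n+c+1$, it follows from (9.1) and Remark 1.3 that $Z$ is a transverse linear section of $G(2,5)$ or, respectively, of the spinor tenfold. In the first case $n=s+1\ge3$, as required in (iv).

In the second case, $Z$ is cut out by a subspace $L\subset\mathbb P^{15}$ of codimension $7-s$, and $X$ is the preimage of $L$ in the blow-up described in (v). If $s<7$, then (2.1) provides a fibre $\mathbb P^7$ lying in a hyperplane through $L$. It meets $X$ in a projective space of dimension at least $s+1$, on which $A=2H-E$ is trivial. That space would lie in a fibre of $\pi$, which is impossible. Hence $s=7$, and $Z$ is the spinor tenfold. ∎

## 10. The classification theorem

**Theorem 10.1.** *The blow-up of $\mathbb P^N$ along a connected submanifold $Z$ of codimension at least two is a projective bundle if and only if $Z$ belongs, up to projective equivalence, to one of the classes (i)–(x) of Section 2. In particular, the secant index is at most four.*

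*Proof.* Section 2 gives the "if" part. Conversely, assume (0.1). If $k=1$, then $Z$ is linear by Lemma 3.1(c). Let $k\ge2$.

For $s=1$, Lemma 5.2 settles the case $k\le3$. If $k\ge4$, Lemmas 5.3 and 5.4 leave only $(k,c)=(4,2)$ and $(4,3)$, which are covered by Lemmas 6.1–6.3.

For $s\ge2$, we use Lemma 8.2 when $k\ge3$, and Lemmas 9.1 and 9.3 when $k=2$. ∎

A *congruence of order one* is an $(N-1)$-dimensional variety $\Sigma$ of lines in $\mathbb P^N$, exactly one of which passes through a general point. When $\Sigma$ is irreducible and Cohen–Macaulay, Peskine associates with it a *fundamental scheme* $Z\subset\mathbb P^N$ and a *secant index* $k$. The universal line over $\Sigma$ is the blow-up along $Z$, and the Plücker class equals $kH-E$ [19, Theorem 3.2]. If $Z$ is smooth, it is a point for $k=1$, a union of two complementary linear subspaces for $k=2$, and connected for $k\ge3$ [19, Theorem 4.6].

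**Corollary 10.2.** *Let $\Sigma$ be an irreducible Cohen–Macaulay congruence of order one with smooth fundamental scheme $Z$. Then $\Sigma$ is one of the following:*

- *(a) the lines through a point;*
- *(b) the lines joining two complementary linear subspaces;*
- *(c) the trisecant lines of a projected Severi variety;*
- *(d) the four-secant lines of a Palatini scroll in $\mathbb P^5$ or of a Peskine sixfold in $\mathbb P^9$.*

*In every case, $\Sigma$ is linearly normal in its Plücker embedding.*

*Proof.* For $k\le3$, both assertions are known; see [19, Theorem 4.9] and [10]. Let $k\ge4$. The blow-up along $Z$ is smooth, and hence so is $\Sigma$. Thus $Z$ satisfies (0.1), with $Y=\Sigma$ and $s=1$. The Plücker class $c_1(\mathcal E)=kH-E$ is primitive, so that $e=1$ and the two notions of secant index agree. Lemmas 5.3, 5.4, 6.2 and 6.3 now give (d).

In (6.2), the sheaf $\mathcal G$ is then $\mathcal O^4$ or $T(-1)/\mathcal O(-3)$. In both cases $H^1(\mathcal G)=0$. Hence the space $H^0(\Omega(2))$ of Plücker coordinates maps onto $H^0(I(4))=H^0(\Sigma,A)$. ∎

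This proves Conjectures 4.11 and 4.8(1) of [19].
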